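\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Inverting the Kaczmarz recursion]{Inverting the Kaczmarz recursion:\\ an elementary proof of Szwarc's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szwarc proved that every sequence with Bessel bound $1$ whose first term is a unit vector arises from the Kaczmarz algorithm. We give a short proof that uses only Pythagoras' theorem. An explicit formula turns such a sequence into another one of the same kind, and iterating the formula produces the required unit vectors. The same formula gives Szwarc's uniqueness theorem, and sharpens it to a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real or complex Hilbert space, with inner product linear in the first variable. Given unit vectors $(e_n)_{n\ge0}$ and $x\in H$, the Kaczmarz algorithm is
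\[
x_{-1}=0,\qquad x_n=x_{n-1}+\ip{x-x_{n-1}}{e_n}e_n .
\]
The sequence $(e_n)$ is \emph{effective} if $x_n\to x$ for every $x$. Kwapie\'n and Mycielski \cite{KM} introduced its \emph{auxiliary sequence}
\begin{equation}\label{rec}
g_0=e_0,\qquad g_n=e_n-\sum_{i=0}^{n-1}\ip{e_n}{e_i}g_i .
\end{equation}
They showed that $(e_n)$ is effective exactly when $(g_n)$ is a Parseval frame, that is, $\sum_n|\ip{x}{g_n}|^2=\|x\|^2$ for all $x$. Haller and Szwarc \cite{HS} characterized effectiveness in terms of the Gram matrix of $(e_n)$.

Call a sequence $(g_n)_{n\ge k}$ \emph{normalized Bessel} if its first term is a unit vector and
\begin{equation}\label{bessel}
\sum_{n\ge k}|\ip{x}{g_n}|^2\le\|x\|^2\qquad(x\in H).
\end{equation}
Every auxiliary sequence is normalized Bessel. The main theorem of \cite{Sz} is the converse.

\begin{thm}[Szwarc {\cite[Theorem 1]{Sz}}]\label{main}
For every normalized Bessel sequence $(g_n)_{n\ge0}$ in $H$ there are unit vectors $(e_n)_{n\ge0}$ in $H$ satisfying \eqref{rec}.
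\end{thm}

\subsection*{Previous proofs}
The arXiv version of \cite{Sz}, whose numbering we follow, gives two proofs.

The first finds $e_N$ by solving $(I-S_{N-1})y=g_N$, where $S_{N-1}y=\sum_{j<N}\ip{y}{e_j}g_j$. It gets solvability from the error identity for the algorithm and the Fredholm alternative. It uses both again to show that the minimal solution satisfies $\|y\|^2-\|y\|^4\ge0$, and then adds a kernel vector to reach norm $1$.

The second passes to the Gram matrix $G$ of $(g_n)$. It proves a Cholesky factorization for infinite, possibly singular matrices, writes $I-G=UU^*$, inverts $I+U$, and verifies a matrix identity. A further construction with determinants turns this into an algorithm.

These are the only earlier proofs I know. Later work treats frames and Riesz bases \cite{CT}, operator orbits \cite{BW}, and Hilbert $C^*$-modules \cite{ABW}.

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{s:proof}. Instead of extending a partial solution $e_0,\dots,e_{N-1}$, we eliminate $e_0$ and are left with a problem of the same form. So only the first step ever has to be taken, and there the answer is visible:
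\[
e_1=g_1+\sqrt{1-\|g_1\|^2}\,g_0 .
\]
The proof needs no solvability theorem (such as the Fredholm alternative or the Riesz representation theorem), no adjoints, no matrices, and no error identity. It does not use the completeness of $H$. Its last step, a telescoping product of projections, is standard; compare \cite{HS,Sz}.

The later sections are not needed for Theorem~\ref{main}. They recover Szwarc's results on tight frames and uniqueness. They also give an exact criterion for uniqueness (Theorem~\ref{unique}), which to my knowledge is new.

\section{The proof}\label{s:proof}

For a unit vector $u$ write $P_ux=x-\ip{x}{u}u$. By Pythagoras, $\|P_ux\|^2=\|x\|^2-|\ip{x}{u}|^2$. Taking $x=g_m$ in \eqref{bessel} shows that
\begin{equation}\label{orth}
\|g_m\|\le1,\quad\text{and if $\|g_m\|=1$ then $g_m\perp g_n$ for all $n\ne m$.}
\end{equation}

\begin{lem}\label{lift}
If $(g_n)_{n\ge0}$ is normalized Bessel, then there is a normalized Bessel sequence $(h_n)_{n\ge1}$ with $P_{g_0}h_n=g_n$ for all $n\ge1$.
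\end{lem}

\begin{proof}
By \eqref{orth}, $g_0\perp g_n$ for $n\ge1$. Let $s=\sqrt{1-\|g_1\|^2}$. If $s=0$, take $h_n=g_n$. Otherwise put
\begin{equation}\label{step}
h_1=g_1+s\,g_0,\qquad h_n=g_n-\frac{\ip{g_n}{g_1}}{s}\,g_0\quad(n\ge2).
\end{equation}
Then $P_{g_0}h_n=g_n$ for $n\ge1$, $\|h_1\|=1$, and $h_n\perp h_1$ for $n\ge2$.

Since $\ip{h_1}{g_0}=s\ne0$, any $x\in H$ can be written as $x=y+th_1$ with $y\perp g_0$. Then $\ip{x}{h_n}=\ip{y}{h_n}=\ip{y}{g_n}$ for $n\ge2$, and $\ip{y}{g_1}=\ip{y}{h_1}$. Applying \eqref{bessel} to $y$ gives
\[
\sum_{n\ge2}|\ip{x}{h_n}|^2=\sum_{n\ge2}|\ip{y}{g_n}|^2
\le\|y\|^2-|\ip{y}{h_1}|^2=\|x\|^2-|\ip{x}{h_1}|^2 ,
\]
where the last equality holds because $P_{h_1}y=P_{h_1}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with $g^0=(g_n)_{n\ge0}$ and apply the lemma repeatedly, obtaining normalized Bessel sequences $g^k=(g^k_n)_{n\ge k}$. Let $e_k=g^k_k$ be the first term of $g^k$, a unit vector, and write $P_k=P_{e_k}$. Since $g^k_n=P_k\,g^{k+1}_n$ for $n>k$, we have
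\begin{equation}\label{prod}
g_n=P_0P_1\cdots P_{n-1}e_n\qquad(n\ge0),
\end{equation}
an empty product being the identity. Telescoping gives
\[
e_n-g_n=\sum_{i=0}^{n-1}P_0\cdots P_{i-1}(I-P_i)e_n
=\sum_{i=0}^{n-1}\ip{e_n}{e_i}g_i . \qedhere
\]
\end{proof}

\section{The algorithm and tight frames}

Following \cite{Sz}, call a sequence of unit vectors \emph{admissible} if $\ip{e_{k+1}}{e_k}\ge0$ for all $k$. The sequence just constructed is admissible, because $\ip{h_1}{g_0}=s\ge0$ in both cases of Lemma~\ref{lift}.

The proof is already an algorithm. Start with $v_n=g_n$ for $0\le n\le N$. For $k=0,\dots,N-1$ compute $s=\sqrt{1-\|v_{k+1}\|^2}$. If $s>0$, perform in this order the updates
\[
v_n\leftarrow v_n-s^{-1}\ip{v_n}{v_{k+1}}v_k\quad(k+2\le n\le N),
\qquad v_{k+1}\leftarrow v_{k+1}+s\,v_k .
\]
At the end $v_n=e_n$ for all $n\le N$. This takes $O(N^2)$ vector operations.

This algorithm is related to Szwarc's second proof. If $A_{mn}=\delta_{mn}-\ip{g_m}{g_n}$, then \eqref{step} gives
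\[
\delta_{mn}-\ip{h_m}{h_n}=A_{mn}-A_{m1}A_{1n}/A_{11}\qquad(m,n\ge1).
\]
So on Gram matrices our step induces one step of the classical Cholesky (Schur complement) elimination. Performing the step on the vectors themselves, in the direction $g_0$ that has just been freed, is what makes the factorization theorem, the inversion and the matrix identity unnecessary.

To treat tight frames we recall the error identity of \cite{KM}, with its proof. Let $(e_n)$ be any sequence of unit vectors and $P_n=P_{e_n}$. The telescoping sum above shows that the vectors defined by \eqref{prod} satisfy \eqref{rec}, so they form the auxiliary sequence. The algorithm says that $x-x_n=P_n(x-x_{n-1})$. Hence
\[
\ip{x-x_{n-1}}{e_n}=\ip{P_{n-1}\cdots P_0x}{e_n}=\ip{x}{g_n},
\]
and repeated use of Pythagoras gives
\begin{equation}\label{error}
\|x-x_n\|^2=\|x\|^2-\sum_{i=0}^n|\ip{x}{g_i}|^2 .
\end{equation}
Thus every auxiliary sequence is normalized Bessel, and it is a Parseval frame exactly when $(e_n)$ is effective. Together with Theorem~\ref{main}, this proves the following.

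\begin{cor}[Szwarc {\cite[Corollary 1]{Sz}}]
Every Parseval frame $(g_n)_{n\ge0}$ with $\|g_0\|=1$ is the auxiliary sequence of an effective sequence.
\end{cor}

The condition $\|g_0\|=1$ is necessary, since $g_0=e_0$. Note also that by \eqref{rec} the sequences $(e_n)$ and $(g_n)$ always have the same span, so one is linearly dense if and only if the other is.

\section{Uniqueness}

A \emph{lift} of a normalized Bessel sequence $(g_n)_{n\ge k}$ is a normalized Bessel sequence $(h_n)_{n\ge k+1}$ such that $P_{g_k}h_n=g_n$ for all $n>k$ and $\ip{h_{k+1}}{g_k}\ge0$. The proof of Lemma~\ref{lift} constructs a lift.

\begin{lem}\label{onelift}
A normalized Bessel sequence $(g_n)_{n\ge0}$ has exactly one lift if and only if $\|g_1\|<1$ or the sequence is orthonormal.
\end{lem}

\begin{proof}
Any lift has the form $h_n=g_n+c_ng_0$ with $c_1=s=\sqrt{1-\|g_1\|^2}$. If $s>0$, then $h_n\perp h_1$ for $n\ge2$ by \eqref{orth}, and this forces \eqref{step}. If $(g_n)$ is orthonormal, then $\|h_n\|\le1$ forces $c_n=0$ for all $n$.

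In the remaining case $\|g_1\|=1$ and, by \eqref{orth}, $\|g_m\|<1$ for some $m\ge2$. One lift is $(g_n)_{n\ge1}$. To get another, interchange the terms with indices $1$ and $m$, apply \eqref{step}, and interchange them back. The resulting sequence $(h_n)_{n\ge1}$ satisfies the Bessel inequality and $P_{g_0}h_n=g_n$. It has $h_1=g_1$ because $g_1\perp g_m$, so it is a lift. It differs from the first lift because $\|h_m\|=1$.
\end{proof}

A \emph{chain} for $g=(g_n)_{n\ge0}$ is a sequence $g^0=g,\ g^1,\ g^2,\dots$ in which each member is a lift of the preceding one. As in Section~\ref{s:proof}, the first terms $e_k=g^k_k$ of a chain form an admissible solution of \eqref{rec}, and they determine the chain by
\begin{equation}\label{rows}
g^k_n=P_k\cdots P_{n-1}e_n\qquad(n\ge k).
\end{equation}
Conversely, given an admissible solution, define $g^k$ by \eqref{rows}. Then $g^k$ is the auxiliary sequence of $(e_n)_{n\ge k}$, so it is normalized Bessel by \eqref{error}, and the $g^k$ form a chain. Hence admissible solutions of \eqref{rec} correspond bijectively to chains.

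\begin{thm}\label{unique}
Let $(e_n)_{n\ge0}$ be admissible. The following are equivalent.
\begin{enumerate}
\item[(a)] No other admissible sequence has the same auxiliary sequence.
\item[(b)] Whenever $e_k\perp e_{k+1}$, the whole tail $(e_n)_{n\ge k}$ is orthonormal.
\end{enumerate}
\end{thm}

\begin{proof}
Lifts always exist, so every finite chain can be continued. Therefore (a) holds if and only if each $g^k$ in \eqref{rows} has exactly one lift. By Lemma~\ref{onelift}, this means that $g^k$ is orthonormal whenever $\|g^k_{k+1}\|=1$.

Since $g^k_{k+1}=P_ke_{k+1}$, we have $\|g^k_{k+1}\|=1$ exactly when $e_k\perp e_{k+1}$. Moreover, $g^k$ is orthonormal if and only if $(e_n)_{n\ge k}$ is, because either condition implies $g^k_n=e_n$ for all $n\ge k$. This is immediate from \eqref{rows} if the tail is orthonormal. If $g^k$ is orthonormal, it follows from \eqref{rows} because an orthogonal projection strictly shortens every vector that it does not fix.
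\end{proof}

Szwarc calls a normalized Bessel sequence \emph{stable} if, for every $N$, its first term together with its terms of index at least $N$ spans a dense subspace of $H$.

\begin{cor}[Szwarc {\cite[Theorem 2]{Sz}}]
A stable normalized Bessel sequence $(g_n)_{n\ge0}$ is the auxiliary sequence of exactly one admissible sequence $(e_n)$. Every tail $(e_n)_{n\ge k}$ of that sequence has dense span.
\end{cor}

\begin{proof}
If $\|g_1\|=1$, then $g_1$ is orthogonal to all the other terms by \eqref{orth}, contrary to stability. So $\|g_1\|<1$, and \eqref{step} is the only lift.

This lift is again stable. Indeed, let $N\ge2$, and let $x$ be orthogonal to $h_1$ and to all $h_n$ with $n\ge N$. Write $x=y+th_1$ with $y\perp g_0$, as in Lemma~\ref{lift}. Then $\ip{y}{g_n}=\ip{x}{h_n}=0$ for $n\ge N$, so $y=0$ by stability. Now $x\perp h_1$ gives $x=0$.

By induction the chain is unique and every $g^k$ is stable. In particular $g^k$ has dense span, and by \eqref{rows} its terms lie in the span of $(e_n)_{n\ge k}$.
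\end{proof}

Stability is not necessary for uniqueness. An orthonormal sequence is its own auxiliary sequence and satisfies condition (b) of Theorem~\ref{unique}, but it is not stable.

\begin{thebibliography}{9}

\bibitem{ABW}
D.~Alpay, C.~Berner and E.~S.~Weber,
\emph{The Kaczmarz algorithm in Hilbert $C^*$-modules},
arXiv:2508.13861.

\bibitem{BW}
C.~Berner and E.~S.~Weber,
\emph{Operator orbit frames and frame-like Fourier expansions},
arXiv:2409.10706.

\bibitem{CT}
W.~Czaja and J.~H.~Tanis,
\emph{Kaczmarz algorithm and frames},
Int. J. Wavelets Multiresolut. Inf. Process. \textbf{11} (2013), 1350036; arXiv:1409.8310.

\bibitem{HS}
R.~Haller and R.~Szwarc,
\emph{Kaczmarz algorithm in Hilbert space},
Studia Math. \textbf{169} (2005), 123--132.

\bibitem{KM}
S.~Kwapie\'n and J.~Mycielski,
\emph{On the Kaczmarz algorithm of approximation in infinite-dimensional spaces},
Studia Math. \textbf{148} (2001), 75--86.

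\bibitem{Sz}
R.~Szwarc,
\emph{Kaczmarz algorithm in Hilbert space and tight frames},
Appl. Comput. Harmon. Anal. \textbf{22} (2007), 382--385; arXiv:math/0509236.

\end{thebibliography}

\end{document}
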